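\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{example}{Example}
\newtheorem{counterexample}{Counter-example}

\newcommand{\EA}{\mathbf{EA}}
\newcommand{\RAD}{\mathbf{RAD}}
\newcommand{\AP}{\mathbf{AP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Chaos}{\mathit{Chaos}}
\newcommand{\Choice}{\mathit{Choice}}
\newcommand{\Stop}{\mathit{Stop}}
\newcommand{\Skip}{\mathit{Skip}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\State}{\mathit{State}}
\newcommand{\Wait}{\mathit{Wait}}
\newcommand{\Term}{\mathit{Term}}
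\newcommand{\Div}{\mathit{Div}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\wait}{\mathit{wait}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\rf}{\mathit{ref}}
\newcommand{\seq}{\mathit{seq}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\out}{\mathit{out}}
\newcommand{\pea}{\mathit{p2ea}}
\newcommand{\earad}{\mathit{ea2rad}}
\newcommand{\eaap}{\mathit{ea2ap}}
\newcommand{\ext}{\mathbin{\Box}}
\newcommand{\semi}{\mathbin{;}}
\newcommand{\pl}[1]{\mathbin{\|_{#1}}}
\newcommand{\il}{\mathbin{|\!|\!|}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\defs}{\mathrel{\widehat{=}}}
\newcommand{\rb}{\sqsubseteq}

\title{Exact Angelic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An angelic choice is meant to avoid failure whenever that can be done. Ribeiro has given two models of Communicating Sequential Processes (CSP) with such a choice. The first preserves the semantics of CSP, but does not discard divergent alternatives. The second discards them, but preserves the semantics only for non-divergent processes. Parallel composition and hiding are left open, and recursion is not developed.

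In this paper we show that parallel composition defeats both models, and we construct a single model for the whole language. It preserves every process, operator and recursion of the failures-divergences semantics. Its angel is exact: a program is non-divergent if, and only if, some strategy for its angelic choices avoids divergence, even with hiding, unbounded choice and unguarded recursion. It is fully abstract for the avoidance of divergence and deadlock. We also determine which of the basic laws of CSP it satisfies, and prove that the others fail in every extension with a sound angel that retains the linear laws. The non-divergent processes of both earlier models form a subtheory of the new one.
\end{abstract}

\section{Introduction}
In this section we describe the problem, state the main theorem, and compare the models involved.

\subsection{Motivation}
A demonic choice may be resolved against the user of a program, while an angelic choice is resolved in the user's favour. The refinement calculus has both, as the meet and the join of monotonic predicate transformers~\cite{BvW}. Upward-closed multirelations~\cite{Rewitzky} are a relational form of that model, and Cavalcanti et al.~\cite{CWD} have encoded them in the Unifying Theories of Programming (UTP)~\cite{HH}.

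For CSP, the principal failure to be avoided is divergence. The lattice model of Tyrrell et al.~\cite{Tyrrell} does not separate divergence from deadlock, and the operator that Roscoe~\cite{UCS} calls angelic choice does not avoid it. Ribeiro~\cite{Thesis} investigates the hypothesis that CSP has a semantics with both choices which preserves the existing one, at least for non-divergent processes. He obtains two theories, which are also the subject of~\cite{RC}.

The theory $\RAD$ of reactive angelic designs contains a copy of the UTP theory of CSP. Its angel does not discard an alternative that diverges after some event. It removes only the divergence:
\begin{equation}\label{eq:rad}
(a\to\Skip)\sqcup(b\to\Chaos)=(a\to\Skip)\sqcup(b\to\Choice).
\end{equation}
Here $\Chaos$ is divergence and $\Choice$ is the most nondeterministic non-divergent process. The theory $\AP$ of angelic processes does discard such alternatives, by means of the equation
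\begin{equation}\label{eq:ap}
a\to\Chaos=\Chaos .
\end{equation}
Its operators therefore keep their CSP meaning only on non-divergent processes. Hiding and parallel composition are left as open problems in~\cite{Thesis}, where the weakest fixed point is suggested for recursion. We know of no later model that removes these restrictions.

\subsection{Objectives}
Our objective is one model for all processes and all operators, with a proof that its angel avoids divergence precisely when it can. For this purpose we use \emph{strategies}. A strategy resolves each angelic choice in the unfolding of a program, and its \emph{outcome} is the CSP process that remains.

\begin{maintheorem}
Over any finite set of events, the failures-divergences model extends to a complete lattice $\EA$ of upward-closed multirelations, with angelic choice as join and demonic choice as meet, that has the following properties.
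\begin{enumerate}
\item \emph{Conservativity.} The embedding preserves and reflects refinement between all CSP processes, divergent or not. It preserves every CSP operator and every recursion.
\item \emph{Exactness.} Consider a program built from CSP operators, arbitrary non-empty angelic and demonic choices, and unrestricted recursion. It refines a CSP process $S$ if, and only if, the outcome of some strategy refines $S$. In particular, it is non-divergent if, and only if, some strategy avoids divergence.
\item \emph{Full abstraction.} $X\rb Y$ if, and only if, in every context where the angel can avoid divergence and deadlock with $X$, it can do so with $Y$.
\item \emph{Laws.} If there are at least two events, each law in Table~\ref{tab:laws} either holds in $\EA$ or fails in every sound linear extension of CSP (Definition~\ref{def:extension}).
\end{enumerate}
\end{maintheorem}

\noindent
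Part~1 consists of Lemmas~\ref{lem:prime} and~\ref{lem:lift} and Theorem~\ref{thm:rec}. Parts~2, 3 and~4 are Theorems~\ref{thm:exact}, \ref{thm:fa} and~\ref{thm:laws}. The first two parts are proved for a general class of base theories, which includes the UTP theory of CSP used in~\cite{Thesis}.

Two further properties might be hoped for, and we show that they cannot be had. A divergent alternative cannot be discarded before the context is known (Example~\ref{ex:prune}). Unguarded recursion is not determined by the function that its body denotes (Theorem~\ref{thm:nofix}), although guarded recursion is (Theorem~\ref{thm:guarded}).

\subsection{Overview of Semantic Models}
In $\RAD$ and $\AP$, the demon selects a set $ac'$ of final states, from which the angel chooses. Stability is recorded outside that set, by a variable $\ok'$. In $\EA$, the theory of \emph{exact angelic processes}, stability is a component of each element of $ac'$, so one set can contain both stable and unstable observations. Restricting $ac'$ to sets whose elements agree on stability gives $\RAD$. Restricting it to sets that contain every unstable observation gives the part of $\AP$ formed by $\Chaos$ and the non-divergent processes.

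\subsection{Outline}
Section~\ref{sec:csp} introduces the existing models and their limitations. Section~\ref{sec:ea} presents the new theory, its operators, and its links with $\RAD$ and $\AP$. Recursion is the subject of Section~\ref{sec:rec}, and full abstraction and laws are the subject of Section~\ref{sec:prop}. We conclude in Section~\ref{sec:concl}. The longer proofs are in the appendices. We use the axiom of choice throughout.

\section{Processes: CSP and Angelic Nondeterminism}\label{sec:csp}
In this section we present the two standard models of CSP as families of sets of observations. We then recall the theories of~\cite{Thesis} in the same terms.

\subsection{Semantics of CSP}
We fix a finite set $\Sigma$ of events.

\begin{define}[Observations]
A state $s\in\State$ has components $\tr\in\Sigma^*$, $\rf\subseteq\Sigma$ and $\wait\in\{\true,\false\}$. An observation is a pair $(\ok,s)$ in $O\defs\{\true,\false\}\times\State$. The set $O$ is partitioned into the unstable observations $\Div$, where $\lnot\ok$, the waiting observations $\Wait$, where $\ok\land\wait$, and the terminated observations $\Term$, where $\ok\land\lnot\wait$.
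\end{define}
\noindent
We write $x.\tr$ and $x.\rf$ for the components of an observation $x$. For a trace $t$, the observation or state $t\cdot x$ is $x$ with $t$ prefixed to its trace. For sets, $t\cdot A\defs\{t\cdot x\mid x\in A\}$ and $t^{-1}A\defs\{x\mid t\cdot x\in A\}$.

We consider UTP processes that do not depend on the initial refusal set. The healthiness conditions of CSP~\cite{HH} determine such a process from its behaviour when started with $\ok$, $\lnot\wait$ and the empty trace. The UTP theory of CSP is thus the family $\cR$ of sets $P\subseteq O$ such that $(\false,s)\in P$ implies $(\true,s)\in P$. The failures-divergences model is the following subfamily.

\begin{define}[Failures-divergences]
The traces of $P\subseteq O$ are the traces of its elements. The set $P$ is in $\cN$ if it satisfies the following conditions.
\begin{enumerate}
\item[$\mathbf{N1}$] Its set of traces is non-empty and prefix-closed.
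\item[$\mathbf{N2}$] If $x\in P\cap\Div$, then $x.\tr\cdot O\subseteq P$.
\item[$\mathbf{N3}$] Whether a terminated observation is in $P$ does not depend on its refusal set.
\item[$\mathbf{N4}$] If $P$ has the waiting observation with trace $t$ and refusal $R$, then it has the one with trace $t$ and refusal $R_1$ for every $R_1\subseteq R\cup\{e\mid t\sq{e}\text{ is not a trace of }P\}$.
\end{enumerate}
\end{define}
\noindent
This is the model of~\cite{TPC,UCS} in different notation. A waiting observation stands for the failure $(t,R\cup\{\checkmark\})$, a terminated one for the trace $t\sq{\checkmark}$, and an unstable one for the divergence~$t$.

In both models $P\rb Q$ means $Q\subseteq P$, and $\sqcap$ is union. We have $\Chaos=O$ and $\Choice=\Wait\cup\Term$. The processes $\Stop$ and $\Skip$ consist of the waiting and of the terminated observations, respectively, with empty trace. Prefix choice is
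\[
?e:E\to P_e\;=\;\{x\in\Stop\mid x.\rf\cap E=\emptyset\}\cup\bigcup_{e\in E}\sq{e}\cdot P_e .
\]

From~\cite{TPC,UCS} we use the facts that $\cN$ is closed under non-empty unions and under intersections of non-empty chains, that the CSP operators are monotonic on $\cN$, and that recursion denotes the weakest fixed point. The operators have their standard definitions. Apart from the consequences of $\mathbf{N2}$, those in our proofs behave as follows.
\begin{itemize}
\item External choice $P\ext Q$ has the waiting observations with empty trace that are common to $P$ and $Q$, and all other observations of either.
\item Parallel composition $P\pl{E}Q$ synchronises on $E$ and on termination. It refuses a synchronised event if either operand does, and any other event if both do. It diverges when either operand does. Interleaving $\il$ is $\pl{\emptyset}$.
\item Hiding $P\setminus E$ makes the events of $E$ internal. It diverges when $P$ diverges or can perform an infinite sequence of them.
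\item Renaming $P\den{\rho}$ replaces each event by any of its images under a relation $\rho$. It refuses $R$ when $P$ refuses $\rho^{-1}(R)$.
\item The throw $P\mathbin{\Theta_E}Q$ behaves as $P$ until an event of $E$ occurs, and then as $Q$.
\end{itemize}

Most of our construction needs much less structure than this.

\begin{define}[Base theory]
A base theory is a family $\cC$ of subsets of a set $O$ that contains $O$, and is closed under non-empty unions and intersections of non-empty chains. It is ordered by reverse inclusion. An \emph{operator} is any monotonic function $\cC^I\to\cC$, where $I$ is any set.
\end{define}
\noindent
Both $\cR$ and $\cN$ are base theories. Constants, the identity and demonic choices are operators. No continuity is assumed, and the set $O$ may record other information, such as program variables.

\subsection{Reactive Angelic Designs and Angelic Processes}
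Started in the same way, a process of $\RAD$ or $\AP$ is a pair $(\cD,\cF)$ of upward-closed families of sets of states, with $\cD\subseteq\cF$. These are the values of $ac'$ allowed when $\ok'$ is $\false$ and $\true$, respectively. Angelic and demonic choice are componentwise intersection and union.

The theory $\RAD$ consists of all such pairs with $\emptyset\notin\cF$. In both theories the non-divergent processes are the pairs $(\emptyset,\cF)$ with $\emptyset\notin\cF$. In $\Chaos_\AP$ both families contain every set. It is a left zero of sequential composition in $\AP$. In both theories, the sequential composition of a non-divergent $(\emptyset,\cF)$ with $(\cD_1,\cF_1)$ is $(\cD_2,\cF_2)$, where
\begin{equation}\label{eq:oldseq}
\begin{aligned}
B\in\cD_2&\iff\{s\mid\lnot s.\wait\land s.\tr^{-1}B\in\cD_1\}\in\cF,\\
B\in\cF_2&\iff\{s\in B\mid s.\wait\}\cup\{s\mid\lnot s.\wait\land s.\tr^{-1}B\in\cF_1\}\in\cF.
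\end{aligned}
\end{equation}

The following theorem shows that the absence of parallel composition from these theories cannot be repaired by a suitable definition.

\begin{theorem}\label{thm:old}
Suppose that $\Sigma$ has distinct events $a$ and $b$.
\begin{enumerate}
\item No binary operation on $\AP$, taken as the meaning of $\pl{\Sigma}$, gives every non-divergent CSP term its CSP semantics.
\item For every monotonic operation $\|$ on $\RAD$ that agrees with $\pl{\Sigma}$ on $\cN$, there are $P,Q,S\in\cN$ such that $P\mathbin{\|}S$ and $Q\mathbin{\|}S$ diverge, but $(P\sqcup Q)\mathbin{\|}S$ does not.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) In CSP we have
\[
(a\to a\to\Chaos)\pl{\Sigma}(a\to\Stop)=a\to\Stop,\qquad
(b\to\Chaos)\pl{\Sigma}(a\to\Stop)=\Stop .
\]
The results are distinct and non-divergent, but by~\eqref{eq:ap} the two left operands are equal in $\AP$.

(2) Take $P=a\to\Skip$, $Q=b\to\Chaos$ and $S=(a\to\Chaos)\ext(b\to\Stop)$. Then $P\mathbin{\|}S=a\to\Chaos$ and $Q\mathbin{\|}S=b\to\Chaos$. By~\eqref{eq:rad} and monotonicity, $(P\sqcup Q)\mathbin{\|}S$ refines $(b\to\Choice)\mathbin{\|}S=b\to\Stop$.
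\end{proof}
\noindent
With parallel composition, then, $\AP$ is no longer conservative even for non-divergent terms, and the angel of $\RAD$ succeeds where both of its alternatives fail.

\section{Exact Angelic Processes}\label{sec:ea}
In this section we construct the theory $\EA$ over a base theory $\cC$. We give its healthiness condition and operators, and then relate it to $\RAD$ and $\AP$.

\subsection{Alphabet}
The only output variable is $ac'$, a non-empty subset of $O$. We identify a predicate $X$ with the set of values of $ac'$ that it allows. As usual, $X\rb Y$ means $Y\subseteq X$. Angelic choice $\sqcup$ is conjunction, that is, intersection. From now on $\sqcup$ always has this meaning, and all choices are over non-empty families. A process $P\in\cC$ is encoded by
\[
\pea(P)\defs\{A\subseteq O\mid A\cap P\neq\emptyset\}.
\]

\subsection{Healthiness Condition}
\begin{define}
$\EA(X)\defs\bigsqcup\{\pea(P)\mid P\in\cC\land\pea(P)\rb X\}$
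\end{define}
\noindent
The choice is non-empty because $\pea(O)\rb X$. The function $\EA$ is monotonic and idempotent, and its fixed points are exactly the angelic choices of encoded processes. They are upward-closed. They form a complete lattice, because they are closed under $\sqcup$ and include the bottom $\pea(O)$.

\subsection{Refinement}
\begin{lemma}\label{lem:prime}
Let $S,P\in\cC$, and let $X$ and the $X_j$ be healthy.
\begin{enumerate}
\item $\pea(S)\rb\pea(P)$ if, and only if, $S\rb P$.
\item $\pea(S)\rb\bigsqcup_jX_j$ if, and only if, $\pea(S)\rb X_j$ for some $j$.
\item A set $A\subseteq O$ is not in $X$ if, and only if, it is disjoint from some $Q\in\cC$ with $\pea(Q)\rb X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For upward-closed $X$, we have $\pea(S)\rb X$ if, and only if, $O\setminus S\notin X$. This gives (1) and~(2). Part~(3) restates $X=\EA(X)$.
\end{proof}
\noindent
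By (1) we can identify $P$ with $\pea(P)$, and we do so. A healthy $X$ is determined by the processes $P\rb X$, which are the specifications that its angel can meet. As in~\cite{Thesis}, $X$ is \emph{non-divergent} if $\Choice\rb X$.

\subsection{Operators}
\subsubsection*{Lifting}
\begin{define}\label{def:lift}
For an operator $f$ and healthy $X_i$,
\[
f(X_i)_{i\in I}\defs\bigsqcup\{f(P_i)_{i\in I}\mid P_i\in\cC\text{ and }P_i\rb X_i\text{ for all }i\}.
\]
\end{define}

\begin{lemma}\label{lem:lift}
If $X_i=\bigsqcup\cX_i$ with $\cX_i\subseteq\cC$, then $f(X_i)_i=\bigsqcup\{f(P_i)_i\mid P_i\in\cX_i\text{ for all }i\}$. Hence the lifted operator agrees with $f$ on $\cC$, is monotonic, and distributes through $\sqcup$ in each argument. Lifted demonic choice is disjunction.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prime}(2), every $P_i\rb X_i$ is refined by a member of $\cX_i$, and $f$ is monotonic. This proves the formula, and the three properties follow from it. Finally, $A\notin\bigsqcap_iX_i$ if, and only if, $A$ is disjoint from $\bigcup_iP_i$ for some processes $P_i\rb X_i$. By Lemma~\ref{lem:prime}(3), this says that $A$ is in none of the $X_i$.
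\end{proof}
\noindent
Definition~\ref{def:lift} provides prefixing, external choice, parallel composition, hiding, renaming and all other CSP operators. We make an exception only for sequential composition.

\subsubsection*{Sequential Composition}
In the refinement calculus, the angel of a second operand knows how the first one ended. To retain this, we lift an operator with a separate continuation for each terminated observation. Here $\cC$ is $\cR$ or $\cN$.

\begin{define}
\begin{align*}
\seq(P,(Q_x)_{x\in\Term})&\defs(P\cap\Wait)\cup\bigcup_{x\in P\cap\Term}x.\tr\cdot Q_x\cup\bigcup_{x\in P\cap\Div}x.\tr\cdot O\\
X\semi Y&\defs\seq(X,(Y)_{x\in\Term})
\end{align*}
\end{define}
\noindent
The function $\seq$ is monotonic, and $\cR$ is clearly closed under it. For $\cN$, every trace of $P$ is a trace of the result, because each $Q_x$ has the empty trace. This gives $\mathbf{N1}$. Conditions $\mathbf{N2}$ and $\mathbf{N3}$ hold for each term of the union. Condition $\mathbf{N4}$ is inherited from the process that supplies the waiting observation, since the result has all of its traces, suitably prefixed.

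When every $Q_x$ is $Q$, the formula is the usual one for $P\semi Q$. By Lemma~\ref{lem:lift}, therefore, $X\semi Y$ extends the sequential composition of CSP.

\begin{theorem}\label{thm:seq}
$A\in X\semi Y$ if, and only if, $\pre_Y(A)\in X$, where
\[
\pre_Y(A)\defs(A\cap\Wait)\cup\{x\in\Term\mid x.\tr^{-1}A\in Y\}\cup\{x\in\Div\mid x.\tr^{-1}A\neq\emptyset\}.
\]
\end{theorem}
\begin{proof}
We have $A\notin X\semi Y$ if, and only if, $A$ is disjoint from $\seq(P,(Q_x)_x)$ for some $P\rb X$ and $Q_x\rb Y$. The $Q_x$ are chosen independently. By Lemma~\ref{lem:prime}(3) for $Y$, suitable $Q_x$ exist for a given $P$ exactly when $P$ is disjoint from $\pre_Y(A)$. Now apply Lemma~\ref{lem:prime}(3) to $X$.
\end{proof}
\noindent
Thus $\semi$ is the composition of multirelations by substitution that is used in~\cite{CWD,Thesis}.

\subsection{Relationship with Reactive Angelic Designs and Angelic Processes}
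We take $\cC=\cR$. Every predicate that is healthy over $\cN$ is healthy over $\cR$, and the two choices and $\semi$ are given by the same formulas over both. The links therefore apply to those predicates as well.

\begin{define}
Let $\cF_X\defs\{B\mid(\{\true\}\times B)\cup\Div\in X\}$.
\begin{align*}
\earad(X)&\defs\bigl(\{B\mid\{\false\}\times B\in X\},\ \{B\mid\{\true\}\times B\in X\}\bigr)\\
\eaap(X)&\defs\begin{cases}\Chaos_\AP&\text{if }\emptyset\in\cF_X\\(\emptyset,\cF_X)&\text{otherwise}\end{cases}
\end{align*}
\end{define}
\noindent
On $\cR$, the function $\earad$ is the embedding $\mathit{p2ac}$ of~\cite{Thesis}. The function $\eaap$ retains only the non-divergent processes $P\rb X$, since $B\in\cF_X$ exactly when $\{\true\}\times B$ meets all of them. We call $X$ \emph{stable} if it is an angelic choice of non-divergent processes of $\cR$.

\begin{theorem}\label{thm:links}
\leavevmode
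\begin{enumerate}
\item $\earad$ maps $\EA$ onto $\RAD$. It preserves both choices, and it preserves $X\semi Y$ when $X$ is stable.
\item $\eaap$ preserves both choices and sequential composition.
\item The stable predicates are closed under these operators. On them $\earad$ and $\eaap$ coincide, and give an order isomorphism onto the non-divergent processes of $\RAD$ and of $\AP$.
\end{enumerate}
\end{theorem}
\noindent
The proof is in Appendix~\ref{app:links}. So the common part of the two theories of~\cite{Thesis} is retained, with its choices and sequential composition.

\begin{example}\label{ex:prune}
Let $X=(a\to\Chaos)\sqcup(b\to\Skip)$. It is non-divergent, and $\eaap(X)=b\to\Skip$, as in~\cite{Thesis}. However, $X$ itself is not $b\to\Skip$:
\[
X\pl{\Sigma}(b\to\Chaos)=\Stop\sqcup(b\to\Chaos),\qquad
(b\to\Skip)\pl{\Sigma}(b\to\Chaos)=b\to\Chaos .
\]
In this context the angel avoids divergence by choosing $a\to\Chaos$, and in no other way. Any compositional semantics that equates $X$ with $b\to\Skip$ loses this possibility.
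\end{example}

\subsection{Final Considerations}
As a lattice, $\EA$ is the completion of the base theory by non-empty downward-closed sets. Completing an order and lifting its operators is a standard technique, which Tyrrell et al.~\cite{Tyrrell} apply to a different order on simpler processes. We do not close these sets under limits of chains, as the lower powerdomain does. That would identify the processes $U$ and $A_\infty$ of Counter-example~\ref{ce:mu} below, and only one of them can avoid divergence.

\section{Recursion}\label{sec:rec}
In this section we give a semantics to arbitrary recursive programs and prove that it is exact. The proofs are in Appendix~\ref{app:rec}. We first explain why the weakest fixed point is unsuitable.

\begin{counterexample}\label{ce:mu}
Let $A_0=\Chaos$ and $A_{n+1}=a\to A_n$. In CSP, the solution of $X=a\to X$ is the non-divergent process $A_\infty=\bigcap_nA_n$. In $\EA$, every solution refines every $A_n$, and $U\defs\bigsqcup_nA_n$ is a solution. So $U$ is the weakest solution, and it is divergent by Lemma~\ref{lem:prime}(2). In the same way, the weakest solution in $\RAD$ is $\earad(U)$, which is divergent because its first component contains $\State$. In $\AP$ it is $\Chaos_\AP$, by~\eqref{eq:ap}.
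\end{counterexample}
\noindent
The weakest fixed point thus changes the semantics of a non-divergent CSP process in all three theories.

\subsection{Programs and Strategies}
Let $\cC$ be any base theory.

\begin{define}[Program]
A program is a set $V$ of names with, for each $v\in V$, an equation
\[
v=\bigsqcup_{j\in J}f_j(w_{j,i})_{i\in I_j},
\]
where $J\neq\emptyset$, the $f_j$ are operators and the $w_{j,i}$ are names. The terms of the choice are the \emph{alternatives} of $v$.
\end{define}
\noindent
Nested terms and recursions are put into this form by naming their subterms. The term $u\semi w$ stands for $\seq$ with $w$ in every continuation. A healthy predicate $X$ can be used as a name whose alternatives are the constants $P\rb X$.

\begin{define}[Strategy]
A strategy $\sigma$ for $v$ is a possibly infinite tree whose nodes are labelled by names, with $v$ at the root. Each node $p$ selects one alternative $f_p(w_i)_{i\in I}$ of its label, and has a child $pi$, labelled $w_i$, for each $i\in I$. The outcome $\out(\sigma)$ is the root component of the weakest solution in $\cC$ of the equations
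\[
y_p=f_p(y_{pi})_i\qquad(p\text{ a node of }\sigma).
\]
\end{define}
\noindent
These equations are an ordinary mutual recursion, with no angelic choice. The angel chooses afresh at every call. It knows the path through the program that led to the call, including the final observations of sequential predecessors. It does not know the choices that the demon makes later, or in a parallel operand.

\subsection{Semantics}
We count the unfoldings of the equations with a clock, take a strongest fixed point, and then forget the clock. Let $\kappa$ be an infinite regular cardinal greater than $|\cC|$ and than every arity in the program.

\begin{define}[Clocked theory]
The theory $\cC^*$ consists of the sequences $c:\kappa\to\cC$ with $c(\beta)\rb c(\alpha)$ for $\beta\le\alpha$. We define
\[
\lim c\defs\bigcap_{\alpha<\kappa}c(\alpha),\qquad
\bigl(f^*(c_i)_i\bigr)(\alpha)\defs\bigcap_{\beta<\alpha}f(c_i(\beta))_i ,
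\]
where an empty intersection is $O$.
\end{define}
\noindent
When sequences are read as subsets of $O\times\kappa$, the family $\cC^*$ is a base theory and each $f^*$ is an operator on it. Section~\ref{sec:ea} therefore applies to it.

\begin{define}[Semantics]
Replace every operator $f$ of the program by $f^*$. Let $(Z_v)_{v\in V}$ be the strongest solution of the resulting equations in the theory $\EA$ over $\cC^*$. Then
\[
\den{v}\defs\bigsqcup\{\lim c\mid c\in\cC^*\land c\rb Z_v\}.
\]
\end{define}
\noindent
The strongest solution exists by Tarski's theorem.

\begin{theorem}[Exactness]\label{thm:exact}
$\den{v}=\bigsqcup\{\out(\sigma)\mid\sigma\text{ is a strategy for }v\}$. Hence, for $S\in\cC$, we have $S\rb\den{v}$ if, and only if, $S\rb\out(\sigma)$ for some strategy $\sigma$ for $v$.
\end{theorem}
\noindent
In particular, the semantics does not depend on $\kappa$. For $S=\Choice$, the theorem says that a program is non-divergent precisely when some strategy avoids divergence.

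\begin{theorem}\label{thm:rec}
\leavevmode
\begin{enumerate}
\item The predicates $\den{v}$ satisfy the equations of the program in $\EA$.
\item If every name has a single alternative, they are the weakest solution of those equations in $\cC$.
\item Suppose that the equations for the names in $V_0\subseteq V$ mention only names in $V_0$. Then each $\den{v}$ depends on those equations only through the predicates $\den{w}$ for $w\in V_0$, and it does so monotonically.
\end{enumerate}
\end{theorem}
\noindent
That is, recursions can be unfolded, CSP recursions keep their meaning, and a closed subprogram can be refined separately, even when it is called from inside a recursion.

\subsection{Fixed Points}
The clock is not needed for guarded recursion. Let $\cC$ be $\cR$ or $\cN$. We write $P\rb_nQ$ if every observation of $Q$ whose trace is shorter than $n$ is in $P$. Adapting the terminology of~\cite{TPC}, we call $f$ \emph{non-destructive} if $P_i\rb_nQ_i$ for all $i$ implies $f(P_i)_i\rb_nf(Q_i)_i$, and \emph{constructive} if it implies $f(P_i)_i\rb_{n+1}f(Q_i)_i$.

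Prefix choice is constructive. Demonic and external choice, parallel composition, renaming and $\seq$ are non-destructive, since none of them shortens a trace. A program is \emph{guarded} if its operators are non-destructive, and every infinite branch of every strategy contains infinitely many constructive operators. By Theorem~\ref{thm:rec}(3), closed subprograms that use hiding can first be replaced by their semantics.

\begin{theorem}\label{thm:guarded}
The semantics of a guarded program is the strongest solution of its equations in $\EA$.
\end{theorem}
\noindent
No description of this kind is possible for all programs.

\begin{theorem}\label{thm:nofix}
Over $\cN$, with $\Sigma\neq\emptyset$, there are terms $F(v)$ and $G(v)$ that denote the same function on $\EA$, such that every strategy for $v=F(v)$ diverges and some strategy for $v=G(v)$ does not.
\end{theorem}
\noindent
So no operator that selects a fixed point for each monotonic function on $\EA$ gives an exact semantics.

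\subsection{Final Considerations}
Interpreting a nondeterministic recursion by solving all of its deterministic unfoldings is the idea behind the player models of Moschovakis~\cite{Mos} and Moschovakis and Whitney~\cite{MW}. Counting steps and then forgetting them is used by Escard\'o~\cite{Escardo}. The proof of Theorem~\ref{thm:nofix} adapts an example that Levy~\cite{Levy} gives for infinite traces. For dual nondeterminism without concurrency, fixed points are studied by Morris and Tyrrell~\cite{MT}, and Mamouras~\cite{Mamouras} relates a multirelational semantics to strategies in safety games.

\section{Full Abstraction and Algebraic Laws}\label{sec:prop}
In this section the base theory is $\cN$. We show that $\EA$ makes no unnecessary distinctions, and then study its laws.

\subsection{Full Abstraction}
As usual, contexts may use fresh events. For a finite $\Sigma^+\supseteq\Sigma$, a process $P$ over $\Sigma$ is regarded as a process $P^+$ over $\Sigma^+$. An observation is in $P^+$ if its trace extends a divergence of $P$, or if its trace is in $\Sigma^*$ and restricting its refusal to $\Sigma$ gives an observation of $P$. We put $X^+\defs\bigsqcup\{P^+\mid P\rb X\}$.

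A \emph{context} $C$ is a program over some $\Sigma^+$, with a main name and one undefined name. We write $C[X]$ for the semantics of the main name when the undefined name is $X^+$.

\begin{define}[Safety]
Over $\Sigma^+$, let $\Safe\defs\Term\cup\{x\in\Wait\mid x.\rf\neq\Sigma^+\}$. A predicate is \emph{safe} if it refines $\Safe$.
\end{define}
\noindent
By Theorem~\ref{thm:exact}, a program is safe precisely when some strategy avoids both divergence and deadlock.

\begin{theorem}[Full abstraction]\label{thm:fa}
For healthy $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item $X\rb Y$.
\item For every context $C$, if $C[X]$ is safe, then so is $C[Y]$.
\item The same holds for every context written in CSP, without angelic choice.
\end{enumerate}
\end{theorem}
\noindent
The proof is in Appendix~\ref{app:fa}. It is not enough to test one observation at a time, because the angel may answer different tests with different strategies. We use a single test for a whole specification.

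\subsection{Algebraic Laws}
A term, built from variables and operators, is \emph{linear} if no variable occurs in it twice. CSP processes are constants, and may be repeated. A variable on the right of $\semi$ occurs once for each continuation of $\seq$, and so counts as repeated.

\begin{lemma}\label{lem:linear}
If a refinement $t\rb u$ between terms holds in the base theory and $t$ is linear, then it holds in $\EA$.
\end{lemma}
\begin{proof}
Let $\vec X$ be healthy values for the variables. By induction on $t$ and Lemma~\ref{lem:lift}, we have $t(\vec X)=\bigsqcup\{t(\vec P)\mid\vec P\rb\vec X\}$. Linearity allows the choices for different subterms to be made independently. For each such $\vec P$, we have $t(\vec P)\rb u(\vec P)\rb u(\vec X)$.
\end{proof}
\noindent
For example, $\Stop$ is a unit of external choice for every $X$, which is not the case for the external choice of $\RAD$~\cite{Thesis}.

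Laws that copy an operand may fail, since the angel can resolve the copies differently. Table~\ref{tab:laws} classifies the basic laws of CSP~\cite{TPC} for six operators. Its last column refers to the following laws.
\begin{align}
X\ext X&=X\tag{L1}\\
X\sqcap(Y\ext Z)&=(X\sqcap Y)\ext(X\sqcap Z)\tag{L2}\\
X\ext(Y\sqcap Z)&=(X\ext Y)\sqcap(X\ext Z)\tag{L3}\\
X\pl{E}(Y\sqcap Z)&=(X\pl{E}Y)\sqcap(X\pl{E}Z)\quad\text{for all }E\tag{L4}\\
(a\to X)\il(b\to Y)&=\bigl(a\to(X\il(b\to Y))\bigr)\ext\bigl(b\to((a\to X)\il Y)\bigr)\tag{L5}\\
X\semi(Y\sqcap Z)&=(X\semi Y)\sqcap(X\semi Z)\tag{L6}
\end{align}

\begin{table}[ht]
\centering
\begin{tabular}{lp{8.2cm}l}
\toprule
Operator & Valid laws & Invalid laws\\
\midrule
$\sqcap$ & Idempotence, symmetry, associativity & \\
Prefix choice & Distribution through $\sqcap$ & \\
$\ext$ & Symmetry, associativity, unit $\Stop$, step law & L1, L2, L3\\
$\pl{E}$ & Symmetry, associativity, unit $\Skip$ for $E=\emptyset$, step law for $E=\Sigma$ & L4, L5\\
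Hiding & Distribution through binary $\sqcap$, combination of two hidings, step law & \\
$\semi$ & Associativity, left and right unit $\Skip$, step law, distribution through $\sqcap$ in the first operand & L6\\
\bottomrule
\end{tabular}
\caption{Laws of CSP in the theory $\EA$}\label{tab:laws}
\end{table}

The loss of L1 to L6 is not specific to our construction.

\begin{define}\label{def:extension}
An \emph{extension} of CSP is a partial order $L$ that contains $\cN$ as a suborder, with monotonic operations that extend the CSP operators, and with an upper bound $P\sqcup Q$ for all $P,Q\in\cN$.
\begin{itemize}
\item It is \emph{sound} if, for $S\in\cN$ and non-divergent $P,Q\in\cN$, the refinement $S\rb P\sqcup Q$ implies $S\rb P$ or $S\rb Q$.
\item It is \emph{linear} if every law $K[x]\rb x$ of $\cN$ holds for all $x\in L$, where $K[x]$ is a CSP term, with constants from $\cN$, in which $x$ occurs once and not on the right of a sequential composition.
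\end{itemize}
\end{define}
\noindent
By Lemmas~\ref{lem:prime}, \ref{lem:lift} and~\ref{lem:linear}, $\EA$ is a sound linear extension.

\begin{theorem}\label{thm:laws}
The valid laws of Table~\ref{tab:laws} hold in $\EA$. If $\Sigma$ has at least two events, each of L1 to L6 fails in every sound linear extension of CSP.
\end{theorem}
\noindent
The proof is in Appendix~\ref{app:laws}. Law L4 would let the angel of one operand see the demonic choices of the other. The theorem therefore also justifies withholding that information from strategies.

\subsection{Final Considerations}
Lemma~\ref{lem:linear} is an ordered form of Gautam's observation that linear equations lift to algebras of subsets~\cite{Gautam}. The test used for Theorem~\ref{thm:fa} is in the tradition of De Nicola and Hennessy~\cite{DH} and of Brinksma's canonical testers~\cite{Brinksma}. It uses Roscoe's throw operator~\cite{UCS} to check that an event is offered, without being exposed to a divergence that follows it.

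\section{Conclusions}\label{sec:concl}
\subsection{Contributions}
The hypothesis of~\cite{Thesis} holds for the whole of CSP, with no restriction to non-divergent processes. A single theory preserves all processes, operators and recursions, and its angel avoids divergence exactly when a strategy can. By full abstraction, a compositional semantics that correctly predicts the avoidance of divergence and deadlock must make every distinction that $\EA$ makes.

Divergence is avoided without undoing the history of events. The angel keeps all of its alternatives until the context is known, and the pruning performed in $\AP$ is recovered afterwards by the link $\eaap$.

\subsection{Future Work}
Theorem~\ref{thm:laws} classifies a list of laws, and is not a complete axiomatisation. It would be useful to have one, together with algorithms that find strategies for finite-state programs. Conservativity and exactness hold over any base theory, but we have proved full abstraction only for the failures-divergences model over a finite alphabet. The corresponding question for timed and state-rich theories remains to be studied.

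\appendix
\section{Linking Functions}\label{app:links}
\begin{proof}[Proof of Theorem~\ref{thm:links}]
Each family in the definitions of $\earad$ and $\eaap$ is obtained from $X$ by a substitution for $ac'$. So both functions preserve conjunction and disjunction. If $X$ is stable, then whether $A\in X$ depends only on $A\setminus\Div$.

(1) If $\{\false\}\times B$ meets $P\in\cR$, then so does $\{\true\}\times B$. Hence $\earad(X)$ is in $\RAD$. Given $(\cD,\cF)$ in $\RAD$, let $X$ be the angelic choice of the following processes of $\cR$:
\[
O\setminus(\{\true,\false\}\times B)\quad\text{for }B\notin\cF,\qquad
O\setminus(\{\false\}\times B)\quad\text{for }B\notin\cD .
\]
Both families are upward-closed, $\cD\subseteq\cF$ and $\emptyset\notin\cF$. It follows that $\{\true\}\times B$ is disjoint from one of these processes exactly when $B\notin\cF$, and $\{\false\}\times B$ exactly when $B\notin\cD$. So $\earad(X)=(\cD,\cF)$.

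Let $\earad(Y)=(\cD_1,\cF_1)$. After removing $\Div$, the sets $\pre_Y(\{\false\}\times B)$ and $\pre_Y(\{\true\}\times B)$ are $\{\true\}$ times the two sets of states in~\eqref{eq:oldseq}. For stable $X$, Theorem~\ref{thm:seq} now shows that $X\semi Y$ is preserved.

(2) Since $t^{-1}\Div=\Div$, we have $\pre_Y((\{\true\}\times B)\cup\Div)=(\{\true\}\times g(B))\cup\Div$, where
\[
g(B)=\{s\in B\mid s.\wait\}\cup\{s\mid\lnot s.\wait\land s.\tr^{-1}B\in\cF_Y\}.
\]
So $B\in\cF_{X;Y}$ if, and only if, $g(B)\in\cF_X$. If $\emptyset\in\cF_X$, then $\eaap(X\semi Y)$ and $\eaap(X)\semi\eaap(Y)$ are both $\Chaos_\AP$. Otherwise we apply~\eqref{eq:oldseq} to $\eaap(X)$ and $\eaap(Y)$. Its second line gives $\cF_2=\cF_{X;Y}$. The set of states in its first line is $g(\emptyset)$ for every $B$: it consists of all non-waiting states if $\eaap(Y)=\Chaos_\AP$, and is empty otherwise. Thus $\cD_2$ contains every set if $\emptyset\in\cF_{X;Y}$, and is empty otherwise, as required.

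(3) Closure follows from Lemma~\ref{lem:lift}, because union and $\seq$ preserve non-divergence. Both functions send a stable $X$ to $(\emptyset,\cF_X)$. For stable $X$ and $Y$, we have $Y\subseteq X$ if, and only if, $\cF_Y\subseteq\cF_X$. Finally, a non-divergent $(\emptyset,\cF)$ is the image of the angelic choice of the processes $\{\true\}\times(\State\setminus B)$ for $B\notin\cF$.
\end{proof}

\section{Recursion}\label{app:rec}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
A sequence in $\cC^*$ is monotonic and takes fewer than $\kappa$ values, so by regularity it is eventually constant. Fewer than $\kappa$ sequences are constant from a common stage. For every operator of the program, therefore,
\begin{equation}\label{eq:lim}
\lim f^*(c_i)_i=f(\lim c_i)_i .
\end{equation}

Let $\sigma$ be a strategy. For all of its nodes at once, define by recursion on $\alpha<\kappa$
\[
k_p(\alpha)=\bigcap_{\beta<\alpha}f_p(k_{pi}(\beta))_i .
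\]
By induction the sequences are monotonic and each intersection is over a chain. So $k_p\in\cC^*$ and $k_p=f_p^*(k_{pi})_i$. By~\eqref{eq:lim}, the processes $\lim k_p$ solve the equations of $\sigma$. For any solution $(y_p)$, induction on $\alpha$ gives $k_p(\alpha)\rb y_p$. Hence the weakest solution exists, and $\out(\sigma)=\lim k^\sigma$, where $k^\sigma$ is the sequence at the root. Note that $k_p$ depends only on the subtree at $p$, which is itself a strategy.

Put $Z'_v=\bigsqcup\{k^\sigma\mid\sigma\text{ is a strategy for }v\}$. If $\sigma$ selects $f(w_i)_i$ at the root and has subtrees $\sigma_i$, then
\[
k^\sigma=f^*(k^{\sigma_i})_i\rb f^*(Z'_{w_i})_i .
\]
So each $Z'_v$ is refined by the right-hand side of its clocked equation, evaluated at $Z'$. By Tarski's theorem, $Z'_v\rb Z_v$. Thus $\out(\sigma)\rb\den{v}$ for every strategy $\sigma$ for $v$.

Conversely, let $c\rb Z_v$. Since $Z$ solves the clocked equations, Lemma~\ref{lem:prime}(2) gives an alternative $f(w_i)_i$ of $v$ and sequences $c_i\rb Z_{w_i}$ with $c\rb f^*(c_i)_i$. Repeating this for each $c_i$, level by level, we obtain a strategy $\sigma$ and sequences $c_p$, with $c$ at the root, such that $c_p\rb f_p^*(c_{pi})_i$ at every node. Induction on $\alpha$, for all nodes at once, gives $c_p(\alpha)\rb k_p(\alpha)$. Hence $\lim c\rb\out(\sigma)$.

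This proves the equation. The second statement follows from Lemma~\ref{lem:prime}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
(1) A strategy for $v$ consists of an alternative $f(w_i)_i$ and arbitrary strategies $\sigma_i$ for the $w_i$. By~\eqref{eq:lim}, its outcome is $f(\out(\sigma_i))_i$. Apply Theorem~\ref{thm:exact} and Lemma~\ref{lem:lift}.

(2) Each name has one strategy, so $\den{v}\in\cC$, and by (1) these processes solve the equations. Any solution in $\cC$, copied along the labels, solves the equations of each strategy. It therefore refines the outcomes.

(3) Cut a strategy at the first nodes $p$ whose labels $w_p$ are in $V_0$. It consists of an upper part $\tau$, which does not involve the equations for $V_0$, and of arbitrary strategies $\sigma_p$ for the $w_p$. Let $g_\tau(P_p)_p$ be the root component of the weakest solution of the equations of $\tau$, with the values $P_p$ at the cut nodes. The iteration in the previous proof shows that $g_\tau$ is monotonic.

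The outcome of the whole strategy is $g_\tau(\out(\sigma_p))_p$. Indeed, its weakest solution has the values $\out(\sigma_p)$ at the cut nodes, and every solution for $\tau$ with those values extends to a solution for the whole strategy. By Theorem~\ref{thm:exact} and Lemma~\ref{lem:lift}, $\den{v}=\bigsqcup_\tau g_\tau(\den{w_p})_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guarded}]
The semantics is a solution by Theorem~\ref{thm:rec}(1). Let $(Y_v)$ be any solution, and let $S\in\cC$ satisfy $S\rb Y_v$. As in the proof of Theorem~\ref{thm:exact}, we obtain a strategy $\sigma$ and processes $P_p$, with $S$ at the root, such that $P_p\rb f_p(P_{pi})_i$. Let $(Q_p)$ be the weakest solution for $\sigma$.

If $P_p\rb_nQ_p$ fails, then $n\geq1$ and $f_p(P_{pi})_i\rb_nf_p(Q_{pi})_i$ fails. So there is a child for which $P_{pi}\rb_nQ_{pi}$ fails, and if $f_p$ is constructive there is one for which $P_{pi}\rb_{n-1}Q_{pi}$ fails. A failure at the root would thus give an infinite branch along which $n$ never increases and decreases infinitely often. Hence $S\rb\out(\sigma)\rb\den{v}$. Since $S$ was arbitrary, $Y_v\rb\den{v}$.
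\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nofix}]
We use $A_n$, $A_\infty$ and $U$ from Counter-example~\ref{ce:mu}. Let
\[
r[x]=(x\pl{\Sigma}A_\infty)\il A_\infty .
\]
For $P\in\cN$, let $m$ be the least $n$ such that $\sq{a}^n$ is a divergence of $P$, or $\infty$ if there is none. The process $r[P]$ diverges after $m$ events. Until then it performs only $a$, never refuses $a$, and never terminates. So $r[P]=A_m$. Define
\[
F(v)=U\sqcup r[v],\qquad G(v)=U\sqcup r[v]\sqcup(a\to r[v]).
\]
If $r[P]=A_\infty$ for some $P\rb X$, then $F(X)=G(X)=A_\infty$. Otherwise $F(X)=G(X)=U$. So $F$ and $G$ denote the same function.

A strategy for $v=F(v)$ that eventually selects $U$ has an outcome refined by some $A_n$ with $n$ finite, since $r[A_n]=A_n$. A strategy that never selects $U$ has the outcome $\Chaos$, since $r[\Chaos]=\Chaos$. All of these outcomes diverge.

Now consider the strategy for $v=G(v)$ that always selects the last alternative. Its equations amount to $y_k=a\to r[y_{k+1}]$ for $k\geq0$. By induction on $n$, every solution has $A_n\rb y_k$ for all $n$ and $k$. So its outcome refines $A_\infty$, and is non-divergent.
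\end{proof}
\noindent
Binary angelic choice suffices for this example, since $U$ is the semantics of $w\semi\Chaos$, where $w=\Skip\sqcup(w\semi(a\to\Skip))$.

\section{Full Abstraction}\label{app:fa}
\begin{lemma}\label{lem:test}
For every $S\in\cN$ other than $\Chaos$, there is a linear CSP term $K_S[x]$ over a finite $\Sigma^+\supseteq\Sigma$ such that, for all $P\in\cN$, the process $K_S[P^+]$ is safe if, and only if, $S\rb P$.
\end{lemma}
\begin{proof}
Take fresh events $d$ and $\omega$. Let $\Gamma=\Sigma\cup\{d\}$, let $\Gamma'=\{e'\mid e\in\Gamma\}$ be a fresh copy of it, and let $\Sigma^+=\Gamma\cup\Gamma'\cup\{\omega\}$. For $R\subseteq\Gamma$ we write $R'$ for its copy.

\emph{Making termination visible.} Put $\bar P=P^+\semi(d\to\Stop)$. Until it diverges, $\bar P$ performs only events of $\Gamma$ and does not terminate. Let $D(P)$ be the set of its divergences in $\Gamma^*$. Let $W(P)$ be the set of pairs $(t,R)$, with $t\in\Gamma^*$ and $R\subseteq\Gamma$, that are the trace and refusal of one of its waiting observations. For $t\in\Sigma^*$ and $R\subseteq\Sigma$:
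\begin{itemize}
\item $P$ diverges after $t$ exactly when $t\in D(P)$;
\item $P$ can wait after $t$ refusing $R$ exactly when $(t,R\cup\{d\})\in W(P)$;
\item $P$ can terminate after $t$ exactly when $(t\sq{d},\emptyset)\in W(P)$.
\end{itemize}
Together with monotonicity, this gives
\begin{equation}\label{eq:DW}
S\rb P\iff D(P)\subseteq D(S)\land W(P)\subseteq W(S).
\end{equation}

\emph{The tester.} For $t\in\Gamma^*\setminus D(S)$, let $E_t=\{e\in\Gamma\mid t\sq{e}\notin D(S)\}$, and define by guarded recursion
\[
T_t=\bigl((\omega\to\Stop)\ext(?e:E_t\to T_{t\sq{e}})\bigr)\ \sqcap\bigsqcap_{R\subseteq\Gamma,\ (t,R)\notin W(S)}(?e:R'\to\Stop).
\]
The second operand is omitted if there is no such $R$. Since $S\neq\Chaos$, the process $T=T_{\sq{}}$ is defined. It neither diverges nor terminates, and its traces in $\Gamma^*$ are exactly those outside $D(S)$. Let $\rho$ relate every event to itself, and also each $e\in\Gamma$ to $e'$. Define
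\[
K_S[x]=\Bigl(\bigl(x\semi(d\to\Stop)\bigr)\den{\rho}\pl{\Gamma\cup\Gamma'}T\Bigr)\mathbin{\Theta_{\Gamma'\cup\{\omega\}}}\Skip .
\]

\emph{Correctness.} The process $K_S[P^+]$ terminates as soon as an event outside $\Gamma$ occurs. So it is safe exactly when $M=\bar P\den{\rho}\pl{\Gamma\cup\Gamma'}T$ has no divergence and no deadlock on a trace in $\Gamma^*$. On such a trace the operands of $M$ perform every event together, and the only preimage of the trace under $\rho$ is the trace itself. Hence $M$ has a divergence in $\Gamma^*$ exactly when some trace of $T$ is in $D(P)$, that is, when $D(P)\not\subseteq D(S)$.

Suppose that $D(P)\subseteq D(S)$. A deadlock of $M$ after $t\in\Gamma^*$ requires $t\notin D(S)$, and requires $T$ to refuse $\omega$. The tester refuses $\omega$ only in a branch for some $R$ with $(t,R)\notin W(S)$. There it refuses everything except $R'$. This gives a deadlock exactly when $\bar P\den{\rho}$ can refuse $R'\cup\{\omega\}$ after $t$. Since $t\notin D(P)$, that is equivalent to $(t,R)\in W(P)$. All pairs $(t,R)$ with $t\in D(S)$ are in $W(S)$, so there is no deadlock exactly when $W(P)\subseteq W(S)$. The result follows from~\eqref{eq:DW}.
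\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fa}]
If $X\rb Y$, then $X^+\rb Y^+$, and $C[X]\rb C[Y]$ by Theorem~\ref{thm:rec}(3). So (1) implies (2), and (2) clearly implies (3).

Assume (3), and let $S\in\cN$ satisfy $S\rb X$. We must show that $S\rb Y$, and may assume that $S\neq\Chaos$. Let $C$ be the context given by $K_S$. By Theorem~\ref{thm:rec} and Lemma~\ref{lem:lift},
\[
C[Z]=\bigsqcup\{K_S[P^+]\mid P\rb Z\}
\]
for every healthy $Z$. As $K_S[S^+]$ is safe, so is $C[X]$, and hence so is $C[Y]$. By Lemma~\ref{lem:prime}(2), $K_S[P^+]$ is safe for some $P\rb Y$. By Lemma~\ref{lem:test}, $S\rb P\rb Y$.
\end{proof}

\section{Algebraic Laws}\label{app:laws}
In this appendix we prove Theorem~\ref{thm:laws}.

\subsection{Valid Laws}
The laws of $\sqcap$ hold because it is disjunction. The valid laws for prefix choice, external choice, parallel composition and hiding are equations of $\cN$ between linear terms, and so is $X\semi\Skip=X$. They follow from Lemma~\ref{lem:linear}. For the step law of hiding with $E\cap H\neq\emptyset$, we use the form
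\[
(?e:E\to X_e)\setminus H=\bigl((?e:E\setminus H\to(X_e\setminus H))\sqcap\Stop\bigr)\ext\bigsqcap_{e\in E\cap H}(X_e\setminus H).
\]
The step law $(?e:E\to X_e)\semi Y={?e:E\to(X_e\semi Y)}$ follows in the same way from the linear equation
\[
\seq(?e:E\to P_e,(Q_x)_x)={?e:E\to\seq(P_e,(Q_{\sq{e}\cdot x})_x)}.
\]

The remaining laws follow from Theorem~\ref{thm:seq}. Distribution in the first operand is immediate. The set $\pre_Y(A)$ meets $\Skip$ exactly when $A\in Y$, so $\Skip\semi Y=Y$. Finally, we have
\[
\pre_Z(A)\cap\Wait=A\cap\Wait,\qquad
t^{-1}\pre_Z(A)=\pre_Z(t^{-1}A),\qquad
\pre_Z(A)=\emptyset\iff A=\emptyset .
\]
Comparing waiting, terminated and unstable observations in turn gives $\pre_Y(\pre_Z(A))=\pre_{Y;Z}(A)$. This proves associativity.

\subsection{Invalid Laws}
Fix a sound linear extension $L$ and distinct events $a$ and $b$. We write $P_a=a\to\Stop$, $P_b=b\to\Stop$ and $X=P_a\sqcup P_b$. Neither $P_a$ nor $P_b$ refines $P_a\ext P_b$, so soundness gives
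\begin{equation}\label{eq:notext}
P_a\ext P_b\not\rb X .
\end{equation}

\paragraph{L1.} By monotonicity, $P_a\ext P_b\rb X\ext X$. So L1 contradicts~\eqref{eq:notext}.

\paragraph{L2.} Monotonicity, L2 and linearity give
\[
P_a\ext P_b\rb(X\sqcap P_a)\ext(X\sqcap P_b)=X\sqcap(P_a\ext P_b)\rb X,
\]
which contradicts~\eqref{eq:notext}.

\paragraph{L3.} Let $u[x]=x\ext(P_a\sqcap P_b)$. Let $\rho$ relate each of $a$ and $b$ to both $a$ and $b$, and every other event to itself. For $e\in\{a,b\}$, define
\begin{align*}
T_e&=\bigl(e\to(?z:\Sigma\to\Chaos)\bigr)\ext\bigl(?z:\Sigma\setminus\{a,b\}\to\Chaos\bigr),\\
K[y]&=\bigl((y\semi\Chaos)\pl{\Sigma}(T_a\sqcap T_b)\bigr)\den{\rho}.
\end{align*}
Then $K[P_a\ext P_b]=(P_a\sqcap P_b)\den{\rho}=P_a\ext P_b$.

We claim that $K[u[P]]\rb P$ for every $P\in\cN$. Every trace is a trace of $T_a\sqcap T_b$, and all except $\sq{}$, $\sq{a}$ and $\sq{b}$ are divergences of it. So $K[u[P]]$ diverges on every trace of $P$ other than these three. It also diverges wherever $P$ diverges or terminates. It remains to consider the waiting observations of $P$ on the three traces.
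\begin{itemize}
\item After $\sq{a}$ or $\sq{b}$, the process $u[P]$ can deadlock. So $K[u[P]]$ has every waiting observation with these traces.
\item If $P$ can wait initially with a refusal $R$ that contains neither $a$ nor $b$, then so can $u[P]$. So can $K[u[P]]$, since $\rho^{-1}(R)=R$.
\item If $P$ can wait initially with a refusal $R$ that contains $a$, then $u[P]$ can wait refusing $R\setminus\{b\}$, and $T_a$ refuses $b$. So the parallel composition can refuse $R\cup\{b\}=\rho^{-1}(R)$, and $K[u[P]]$ can refuse $R$. The case $b\in R$ is symmetric.
\end{itemize}
This proves the claim, and by linearity $K[u[X]]\rb X$. Now L3 gives $P_a\ext P_b\rb(X\ext P_a)\sqcap(X\ext P_b)=u[X]$. Applying $K$, we obtain $P_a\ext P_b\rb X$, which contradicts~\eqref{eq:notext}.

\medskip
For the other three laws we use the following lemma.

\begin{lemma}\label{lem:traces}
Let $B$ be a non-empty set of traces of the same positive length. Let $u[x]$ be a term in which $x$ occurs once, under only prefixing, parallel composition and the left of sequential composition. Suppose that $u[\Stop]$ has no trace in $B$, and that $P,Q\in\cN$ are non-divergent. If $u[P]$ and $u[Q]$ both have a trace in $B$, then so does every $S\in\cN$ with $S\rb u[P\sqcup Q]$ in $L$.
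\end{lemma}
\begin{proof}
Let $T$ offer the events that continue a prefix of a trace in $B$, and become $\Chaos$ once a trace in $B$ is complete. For $y\in\cN$, the process $K[y]=(y\pl{\Sigma}T)\setminus\Sigma$ is $\Chaos$ if $y$ has a trace in $B$, and is $\Stop$ otherwise.

Let $W$ be the demonic choice of all $x\in\cN$ such that $u[x]$ has no trace in $B$. The choice is non-empty, since it includes $\Stop$. The operators in $u$ distribute through arbitrary demonic choices in $\cN$, so $u[W]$ has no trace in $B$. The law $K[u[x]]\ext W\rb x$ holds in $\cN$: its left-hand side is $W$ if $x$ is a term of the choice, and is $\Chaos$ otherwise. By linearity, it holds in $L$.

Suppose that $S\rb u[P\sqcup Q]$ and that $S$ has no trace in $B$. Then
\[
W=K[S]\ext W\rb K[u[P\sqcup Q]]\ext W\rb P\sqcup Q .
\]
By soundness, $W\rb P$ or $W\rb Q$. So $u[P]$ or $u[Q]$ refines $u[W]$, and has no trace in $B$. This is a contradiction.
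\end{proof}

In each case below, $u[\Stop]$ has no trace in $B$, and $u$ applied to either alternative of the angelic choice has one. The law, with monotonicity, shows that $u$ applied to the angelic choice refines a process $S$ with no trace in $B$. This contradicts Lemma~\ref{lem:traces}.

\paragraph{L4.} Take $u[x]=x\pl{\Sigma}(P_a\sqcap P_b)$ and $B=\{\sq{a},\sq{b}\}$. By L4, $u[X]$ refines
\[
S=(P_b\pl{\Sigma}P_a)\sqcap(P_a\pl{\Sigma}P_b)=\Stop .
\]

\paragraph{L5.} Take $u[x]=(a\to x)\il P_b$ and $B=\{\sq{b,a,a},\sq{a,b,b}\}$. By L5, $u[X]$ refines
\[
S=\bigl(a\to(P_a\il P_b)\bigr)\ext\bigl(b\to((a\to P_b)\il\Stop)\bigr),
\]
whose traces of length three are $\sq{a,a,b}$, $\sq{a,b,a}$ and $\sq{b,a,b}$.

\paragraph{L6.} Take $u[x]=x\semi(P_a\sqcap P_b)$ and $B=\{\sq{a,b},\sq{b,a}\}$. By L6, $u[(a\to\Skip)\sqcup(b\to\Skip)]$ refines
\[
S=(a\to P_a)\sqcap(b\to P_b).
\]
This completes the proof of Theorem~\ref{thm:laws}.\hfill$\square$

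\end{document}
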